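\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sEnd}{{\mathcal End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rk}

\title[Ulrich sheaves on the intersection of two quadrics]
{Ulrich sheaves on the intersection of two quadrics via homotopies and pure spinors}
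\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Eisenbud and Schreyer that
classifies the Ulrich bundles on a smooth intersection of two quadrics in
$\PP^{2g+1}$ by bundles on a hyperelliptic curve and determines their least rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and
$\operatorname{char}k\neq2$. Eisenbud and Schreyer \cite{ES25} classified the
Ulrich bundles on a smooth complete intersection
$X=V(q_1,q_2)\subset\PP^{2g+1}$ of two quadrics, $g\ge1$, and found that the
smallest have rank $2^{g-1}$. Here we give a short proof of their theorem. It
starts from the fact that the resolution of an Ulrich module over the polynomial
ring has just three terms, so that the resolution and two homotopies on it
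already make up a Clifford module.

Write $P=\Sym V^*$, with $\dim V=2g+2$, for the coordinate ring of $\PP^{2g+1}$,
and put $P_X=P/(q_1,q_2)$. An \emph{Ulrich module} is a graded $P_X$-module $M$
with a resolution
\begin{equation}\label{eq:resolution}
0\longrightarrow P(-2)^{n_2}\longrightarrow P(-1)^{n_1}\longrightarrow P^{n_0}
\longrightarrow M\longrightarrow0.
\end{equation}
Such a module is maximal Cohen--Macaulay over $P_X$. Hence the associated
\emph{Ulrich sheaf} is a vector bundle on $X$, and $M$ is its module of twisted
global sections; see \cite[Section~2]{ES03}. Because $X$ has codimension $2$, the
numerator $n_0-n_1\lambda+n_2\lambda^2$ of the Hilbert series of $M$ is
$n_0(1-\lambda)^2$. Because $X$ has degree $4$, it follows that
\begin{equation}\label{eq:rank}
\rank M=n_0/4=n_1/8.
\end{equation}

Let $C$ be the Clifford algebra of $q=sq_1+tq_2$ over $T=k[s,t]$, and let
$\pi\colon E\to\PP^1$ be the double cover branched at the singular members of the
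pencil. Fix a $g$-dimensional subspace $U\subset V$ on which $q_1$ and $q_2$
vanish. The even parts of $C$ and of $C/CU$ define a sheaf of algebras
$\sC^{\ev}$ on $E$ and a $\sC^{\ev}$-module $\sF_U$, which is a bundle of rank
$2^g$. As in \cite{ES25}, a bundle on $E$ with $H^0=H^1=0$ is said to have the
\emph{Raynaud property}.

\begin{theorem}[{\cite[Theorem~1.1]{ES25}}]\label{main}\leavevmode
\begin{enumerate}
\item The category of Ulrich bundles on $X$ is equivalent to the category of
vector bundles $\sG$ on $E$ for which $\sG\otimes\sF_U$ has the Raynaud property.
If $\sG$ has rank $r$, its Ulrich bundle has rank $r2^{g-2}$.
\item No line bundle $\sG$ satisfies this condition.
\item There is an Ulrich bundle of rank $2^{g-1}$ on $X$, and no nonzero Ulrich
sheaf on $X$ has smaller rank.
\end{enumerate}
\end{theorem}

To give $\sG$ is the same as to give the $\sC^{\ev}$-module $\sG\otimes\sF_U$, so
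on isomorphism classes (1) is the one-to-one correspondence asserted in
\cite{ES25}.

Section~\ref{sec:Clifford} sets up the Morita equivalence between bundles on $E$
and graded $C$-modules. This equivalence is known, and we verify it one fiber at
a time.

In Section~\ref{sec:homotopies} we pass from $C$-modules to Ulrich modules by
comparing coefficients of $s$ and $t$ in the equation
$(d+sh_1+th_2)^2=sq_1+tq_2$. This takes the place of the
Bernstein--Gel'fand--Gel'fand correspondence, the Tate resolutions and the
spectral sequence used in \cite{ES25}.

In Section~\ref{sec:spinors} we exclude line bundles. Eisenbud and Schreyer do
this by identifying the variety of all the subspaces $U$ with the Jacobian of
$E$. We keep $U$ fixed, and exhibit a section of each degree $0$ twist of $\sF_U$
as a product of vectors.

Section~\ref{sec:existence} can be read on its own. There we write down two
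commuting matrices that define an Ulrich bundle of rank $2^{g-1}$ directly on
$X$. The same formula covers intersections of two quadrics in $\PP^{2g+2}$, the
other case treated in \cite{ES25}.

Besides basic facts on free resolutions and on bundles over curves, we use the
following classical results.
\begin{enumerate}
\item[(i)] A smooth complete intersection of two quadrics can be defined by forms
$\sum x_i^2$ and $\sum a_ix_i^2$ with distinct $a_i$
\cite[Proposition~2.1]{Rei72}.
\item[(ii)] The strictly increasing monomials in any ordered basis of a free
quadratic module are a basis of its Clifford algebra. For a nondegenerate form on
$k^{2g}$ this algebra is the matrix algebra $M_{2^g}(k)$ \cite[Chapter~IV]{Knu91}.
\item[(iii)] For a nonzero vector bundle $\sF$ on $E$, the functor
$\sG\mapsto\sG\otimes\sF$ is an equivalence from $\sO_E$-modules to
$\sEnd(\sF)$-modules \cite[Chapter~2]{Bas68}.
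\end{enumerate}

\subsection*{Historical remarks}
The relation between $X$ and $E$ in arbitrary genus goes back to Reid
\cite{Rei72}, and its expression through Clifford algebras to
\cite{BEH87,Kap89,Kuz08}. Cho, Kim and Lee \cite{CKL21} described the Ulrich
bundles for $g=2$, building on \cite{Kuz12}. In characteristic $0$, Jung, Lee and
Moon \cite{JLM26} have recently found all the ranks of indecomposable Ulrich
bundles on $X$, as conjectured in \cite{ES25}. They use a semiorthogonal
decomposition of the derived category of $X$, and parabolic bundles on $\PP^1$.
We do not reprove their existence theorem for higher ranks.

Several of our tools are borrowed. The module $C/CU$ is a version, for the
pencil, of the Clifford ideals of Addington \cite{Add11}. Systems of homotopies
are due to Shamash \cite{Sha69} and Eisenbud \cite{Eis80}, and they also occur in
\cite{ES25}; for their assembly into one matrix factorization see \cite{BW15}.
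Pure spinors are due to Cartan and Chevalley \cite{Che54}. Our induction with
them is a counterpart of the passage to a residual linear space in Donagi's
group law \cite{Don80}, and its conclusion is the property that Raynaud
\cite{Ray82} discovered for his bundles. Finally, the anticommuting pair
$\alpha,\beta$ of Section~\ref{sec:existence} is the Clifford form of the identity
for Kn\"orrer's matrix factorizations in \cite[Section~6]{ES25}, where the
discriminant is also adjusted by interpolation.

\section{Clifford modules and bundles on the hyperelliptic curve}
\label{sec:Clifford}

By (i) we may assume that $q=\sum f_ix_i^2$, where $f_i=s+a_it$ and the $a_i$ are
distinct. Thus $E$ is the smooth curve of genus $g$ with equation
$y^2=f:=\prod f_i$. Put $\sH=\pi^*\sO_{\PP^1}(1)$.

To see that a subspace $U$ exists, choose $c_i\in k$ with
$c_i^{-2}=\prod_{j\ne i}(a_i-a_j)$. The leading coefficient in Lagrange's
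interpolation formula gives $\sum c_i^2\psi(a_i)=0$ for all polynomials $\psi$ of
degree $\le2g$. So $q_1$ and $q_2$ vanish on the space of vectors
$(c_i\psi(a_i))_i$ with $\deg\psi<g$. In what follows any choice of $U$ is allowed.

The $T$-algebra $C$ is generated by $V$ with relations $v^2=q(v)$. We grade it by
$\deg v=1$ and $\deg s=\deg t=2$. If $e_1,\dots,e_{2g+2}$ is the basis of $V$
dual to the $x_i$, the element
\[
\omega=(\sqrt{-1})^{g+1}e_1\cdots e_{2g+2}
\]
anticommutes with $V$ and has square $f$.

By a \emph{Clifford module} we mean a graded left $C$-module $N$ that is free of
finite rank over $T$. Let $y$ act on $N_i$ as $(-1)^i\omega$. This action
commutes with $C$ and satisfies $y^2=f$, so $\bigoplus_jN_{i+2j}$ defines a sheaf
$\sN_i$ on $E$. Since $N$ is $T$-free, $\sN_i$ is a vector bundle, and
\[
H^0(\sN_i)=N_i,\qquad \sN_{i+2}=\sN_i\otimes\sH.
\]
Each $v\in V$ gives $\sO_E$-linear maps $\sN_i\to\sN_{i+1}$. For $N=C$ we obtain
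the $\sO_E$-algebra $\sC^{\ev}=\sC_0$, which has rank $2^{2g}$ and acts on every
$\sN_0$.

Let $F=C/CU$, with associated bundles $\sF_i$, and put $\sF_U=\sF_0$. Take an
ordered basis of $V$ that ends with a basis of $U$. Since $U$ generates an
exterior algebra, $CU$ is spanned over $T$ by the increasing monomials that
involve a basis vector of $U$. Hence $F\cong T\otimes\Lambda(V/U)$ as a graded
$T$-module, and
\begin{equation}\label{eq:F}
\rank\sF_i=2^g\ \text{ for all }i,\qquad h^0(\sF_U)=1.
\end{equation}

\begin{proposition}[{\emph{cf.}~\cite[Section~3]{Kuz08}, \cite[Section~4]{ES25}}]
\label{Morita}
There is an equivalence between Clifford modules $N$ and vector bundles $\sG$ on
$E$ under which $\sN_0\cong\sG\otimes\sF_U$ as $\sC^{\ev}$-modules.
\end{proposition}

\begin{proof}
We identify both categories with that of the $\sC^{\ev}$-modules $\sB$ that are
vector bundles on $E$.

For Clifford modules we work on $\PP^1$, omitting $\pi_*$. The open sets
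$f_j\ne0$ cover $\PP^1$, and over the $j$th one $e_j$ is a unit of degree $1$.
There $\sC_i=e_j^i\sC_0$ and $\sN_i=e_j^i\sN_0$, so multiplication
$\sC_i\otimes_{\sC_0}\sN_0\to\sN_i$ is an isomorphism. Likewise, for any $\sB$
the sheaf $\sC_i\otimes_{\sC_0}\sB$ is locally isomorphic to $\sB$ over
$\sO_{\PP^1}$, and is therefore a sum of line bundles. Thus
$\bigoplus_iH^0(\sC_i\otimes_{\sC_0}\sB)$ is a Clifford module, and this
construction is inverse to $N\mapsto\sN_0$.

By (iii) it remains to show that $\sC^{\ev}\to\sEnd(\sF_U)$ is bijective on the
fiber at each $p\in E$. At most one $f_i$ vanishes at $p$; say that
$f_1,\dots,f_{2g+1}$ do not. Trivialize $\sH$ at $p$. The elements $e_ie_{2g+1}$,
$i\le2g$, of the fiber $\sC^{\ev}|_p$ anticommute, and their squares are nonzero
scalars. By (ii) we get unital homomorphisms
\[
M_{2^g}(k)\longrightarrow\sC^{\ev}|_p\longrightarrow\operatorname{End}(\sF_U|_p).
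\]
The first algebra is simple and all three have dimension $2^{2g}$, so both maps
are bijective.
\end{proof}

\begin{remark}
In \cite{ES25} the bundle $\sF_U$ is defined by the even part of
$\Ext_{P_X}(P_U,k)$, where $P_U=P/(U^\perp)$ and $U^\perp\subset V^*$ is the
space of equations of $U$. As a module over $\Ext_{P_X}(k,k)=C$, this is our $F$.
Indeed, by \cite[Theorem~4]{Tat57} the surjection $P_U\to k$ lifts to the
inclusion of minimal resolutions
\[
P_X\otimes\Lambda U^\perp\otimes\Gamma\ \subset\
P_X\otimes\Lambda V^*\otimes\Gamma,
\]
where $\Gamma$ is a divided power algebra on two generators of degree $2$. So the
$C$-linear map $C\to\Ext_{P_X}(P_U,k)$ is onto and kills $U$, and its target has
the Hilbert function of $F$. This comparison of notation plays no part in the
proofs.
\end{remark}

\section{Ulrich modules \emph{via} homotopies}\label{sec:homotopies}

Call a Clifford module $N$ \emph{Raynaud} if $\sN_0$ has the Raynaud property.

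\begin{lemma}\label{three degrees}
A Clifford module is Raynaud if and only if it has a $T$-basis of elements of
degrees $1$, $2$ and $3$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis. An element of degree $2j$ contributes a summand
$\sO_{\PP^1}(-j)$ to $\pi_*\sN_0$. So $N$ is Raynaud exactly when all even basis
elements have degree $2$. Suppose that they do. Since $e_1^2=f_1$,
multiplication by $e_1$ embeds $N_i$ in $N_{i+1}$, so there is nothing in
negative odd degrees. Moreover
\[
f_1N^{\odd}\subset e_1N^{\ev}=Te_1N_2\subset TN_3,
\]
which rules out basis elements of degree greater than $3$.
\end{proof}

Let us therefore fix a graded vector space $W=W_1\oplus W_2\oplus W_3$ of finite
dimension and describe the Clifford module structures on $N=T\otimes W$. Put
\[
L=L_0\oplus L_1\oplus L_2,\qquad L_i=W_{3-i}\otimes P(-i).
\]
We record $T$-linear operators $e_i$ of degree $1$ on $N$ in the single operator
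$D=\sum x_ie_i$ on $T\otimes L$. Since $s$ and $t$ have degree $2$, it has the form
\[
D=d+h,\qquad h=sh_1+th_2,
\]
where $d\colon L_i\to L_{i-1}$ and $h_1,h_2\colon L_i\to L_{i+1}$ are matrices of
linear forms in $P$. The Clifford relations say that $D^2=q$. Sorted by degree
in $s,t$, they become
\begin{equation}\label{eq:relations}
d^2=0,\qquad dh_j+h_jd=q_j\quad(j=1,2),\qquad h^2=0.
\end{equation}
The complex $(L,d)$ is obtained from $(N\otimes P,D)$ by setting $s=t=0$, so
\[
M(N):=\operatorname{coker}(d\colon L_1\to L_0)
\]
is a functor of $N$.

\begin{theorem}\label{equivalence}
The functor $N\mapsto M(N)$ is an equivalence from Raynaud Clifford modules to
Ulrich modules, with maps of degree $0$ on both sides. We have
$\rank M(N)=\frac14\rank\sN_0$.
\end{theorem}

\begin{proof}
\emph{The module $M(N)$ is Ulrich.} By \eqref{eq:relations}, $q_1$ and $q_2$ kill
the homology of $L$. Thus $M(N)$ is a $P_X$-module and $d$ is injective on $L_2$.
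If $z\in L_1$ is a cycle, then $q_jz=dh_jz$, and injectivity gives
$q_2h_1z=q_1h_2z$. Since $q_1$ and $q_2$ are coprime, $h_1z=q_1w$ for some
$w\in L_2$, and then $z=dw$. So $L$ is a resolution of the form
\eqref{eq:resolution}. As $n_1=\dim W_2=2\rank\sN_0$, the formula for the rank
follows from \eqref{eq:rank}.

\emph{Every Ulrich module occurs.} Let $(L,d)$ be the resolution
\eqref{eq:resolution} of $M$. Since $q_jM=0$, there is a homogeneous homotopy
$h_j$ with $dh_j+h_jd=q_j$, and its entries are linear forms. From $dh+hd=q$ we
get $dh^2=h^2d$, which vanishes on $L_0$. The only possible component of $h^2$
goes from $L_0$ to $T\otimes L_2$, where $d$ is injective. Hence $h^2=0$, and
\eqref{eq:relations} holds.

\emph{The functor is fully faithful.} A $T$-linear map $N\to N'$ of degree $0$
has the form $\phi+sc_1+tc_2$, with constant matrices $\phi\colon L_i\to L_i'$
and $c_j\colon L_0\to L_2'$. It is $C$-linear if and only if it intertwines $D$
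and $D'$. The terms quadratic in $s,t$ vanish, since they raise the index $i$ by
$3$. So the conditions are
\[
d'\phi=\phi d,\qquad \delta_j:=\phi h_j-h_j'\phi=d'c_j-c_jd\quad(j=1,2).
\]
A map $M(N)\to M(N')$ of degree $0$ lifts to exactly one such map of complexes
$\phi$, because both resolutions are linear. We must show that there is then
exactly one choice of $c_j$. By \eqref{eq:relations} we have
$d'\delta_j+\delta_jd=0$. On $L_0$ this reads $d'\delta_j=0$, so by exactness
$\delta_j|_{L_0}=d'c_j$ for a unique $c_j$, which is constant since $\delta_j$ is
linear. On $L_1$ we now have $d'(\delta_j+c_jd)=d'\delta_j+\delta_jd=0$, so
$\delta_j=-c_jd$ by the injectivity of $d'$ on $L_2'$. On $L_2$ both sides of the
required equation are zero.
\end{proof}

\section{Line bundles and pure spinors}\label{sec:spinors}

Let $K$ be the function field of $E$ and put $V_K=V\otimes K$. Multiplication by
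$t$ identifies the generic fibers of $\sF_i$ and $\sF_{i+2}$, leaving two spaces
$S^{\ev}$ and $S^{\odd}$. Their sum $S$ has dimension $2^{g+1}$ over $K$ by
\eqref{eq:F}. It is a $\ZZ/2$-graded module over the Clifford algebra of the
nondegenerate form $q/t$ on $V_K$.

A nonzero element $\sigma$ of $S^{\ev}$ or $S^{\odd}$ is \emph{pure} if its
annihilator in $V_K$ has dimension at least $g+1$. If $v\in V$ and $q(v)\ne0$ in
$T$, then $v$ is invertible in this Clifford algebra and $vV_Kv^{-1}=V_K$.
Conjugation by $v$ carries the annihilator of $\sigma$ to that of $v\sigma$, so
multiplication by $v$ preserves purity.

\begin{lemma}\label{pure}
The generator $\sigma_0\in F_0=H^0(\sF_U)$ of $F$ is pure.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_g$ be a basis of $U$, and choose $w_j\in V_K$ with
$u_iw_j+w_ju_i=\delta_{ij}$. Let $S_j\subset S$ be the common kernel of
$u_1,\dots,u_j$, with $S_0=S$. Both $u_j$ and $w_j$ preserve $S_{j-1}$. The
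relations $u_j^2=0$ and $u_jw_j+w_ju_j=1$ show that the kernel and the image of
$u_j$ on $S_{j-1}$ coincide. So the dimension is halved at each step, and
$\dim S_g=2$.

Now $S_g$ contains the even element $\sigma_0$, as well as the odd elements
$v\sigma_0$ for all $v\in V_K$ orthogonal to $U$. The latter therefore span at
most a line, while these $v$ form a space of dimension $g+2$.
\end{proof}

\begin{proposition}\label{sections}
We have $H^0(\sL\otimes\sF_U)\ne0$ for every line bundle $\sL$ of degree $\ge0$
on $E$.
\end{proposition}

\begin{proof}
First note that every $(g+1)$-dimensional subspace of $V$ contains a vector $v$
with $q(v)\ne0$. Otherwise $q$ would have a matrix
$\left(\begin{smallmatrix}0&R\\R^{\mathsf T}&*\end{smallmatrix}\right)$ with
square blocks, and the squarefree form $f$ would be a scalar multiple of
$(\det R)^2$.

We claim that $\sF_m(-Z)$ has a pure global section for every effective divisor
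$Z$ of degree $m$. The case $m=0$ is Lemma~\ref{pure}. Given such a section
$\sigma$ and a point $p\in E$, consider the map of vector bundles
\[
V\otimes\sO_E\longrightarrow\sF_{m+1}(-Z),\qquad v\longmapsto v\sigma.
\]
Its rank is at most $g+1$ at the generic point, and hence at $p$. So its kernel
at $p$ has dimension at least $g+1$, and contains a vector $v\in V$ with
$q(v)\ne0$. Then $v\sigma$ is a pure section of $\sF_{m+1}(-Z-p)$, and the claim
follows by induction.

Replacing $\sL$ by a subsheaf, we may assume that $\deg\sL=0$. By Riemann--Roch,
$\sH^{g}\otimes\sL^{-1}\cong\sO_E(Z)$ with $Z$ effective of degree $2g$. The
claim now applies to $\sF_{2g}(-Z)\cong\sL\otimes\sF_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{Morita} and Theorem~\ref{equivalence} give (1), since
$\sN_0=\sG\otimes\sF_U$ has rank $r2^g$.

For (2), let $\sL$ be a line bundle. If $\deg\sL\ge0$, then $\sL\otimes\sF_U$ has
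a section by Proposition~\ref{sections}. If $\deg\sL<0$, then its $H^1$ is
nonzero, because Riemann--Roch and \eqref{eq:F} give
\[
\chi(\sL\otimes\sF_U)=\chi(\sF_U)+2^g\deg\sL\le1-2^g<0.
\]

Thus every nonzero Ulrich sheaf has rank $r2^{g-2}$ with $r\ge2$. The example
needed to complete (3) is supplied by Theorem~\ref{existence} below.
\end{proof}

\begin{remark}
The basis of $F$ gives
$\chi(\sF_U)=\sum_j(1-j)\binom{g+2}{2j}=(2-g)2^{g-1}$. So the Raynaud property of
$\sG\otimes\sF_U$ forces $2\deg\sG=r(g-2)$, and we also recover the statement of
\cite{ES25} that $rg$ is even.
\end{remark}

\section{Commuting matrices and bundles of rank $2^{g-1}$}\label{sec:existence}

Let $n=2g$ or $n=2g+1$, and let $X\subset\PP^{n+1}$ now be a smooth complete
intersection of two quadrics, with ambient coordinate ring $P$. We first use a
rank one modification of a diagonal matrix, familiar from numerical linear
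algebra \cite{Gol73}, to make the coefficients of the equations occur in pairs.

\begin{lemma}\label{normal form}
In suitable coordinates $x_1,\dots,x_n,z_1,z_2$, the equations of $X$ are
\begin{equation}\label{eq:normal}
z_1^2=\xi_0^2+\sum_{i=1}^g(x_i^2+\xi_i^2),\qquad
z_2^2=\ell^2+\sum_{i=1}^gb_i(x_i^2+\xi_i^2),
\end{equation}
where $b_i\in k$ and $\ell,\xi_0,\dots,\xi_g$ are linear forms, possibly zero, in
$x_{g+1},\dots,x_n$.
\end{lemma}

\begin{proof}
Start from the diagonal forms $q_1,q_2$ of (i). After rescaling the variables,
the members $q_2-a_{n+2}q_1$ and $q_2-a_{n+1}q_1$ of the pencil give the equations
\[
z_1^2=\sum_{i=1}^nx_i^2,\qquad z_2^2=\sum_{i=1}^nb_ix_i^2,
\]
where the $b_i=(a_i-a_{n+1})/(a_i-a_{n+2})$ are distinct and nonzero. For
$\Delta=\operatorname{diag}(b_{g+1},\dots,b_n)$ and a column vector
$w=(w_i)_{g<i\le n}$ we have
\[
\det(\lambda-\Delta+ww^{\mathsf T})
=\prod_{j>g}(\lambda-b_j)+\sum_{i>g}w_i^2\prod_{j>g,\ j\ne i}(\lambda-b_j).
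\]
By Lagrange interpolation, every monic polynomial of degree $n-g$ arises in this
way. Choose $w$ so that $\Delta-ww^{\mathsf T}$ has the eigenvalues
$b_1,\dots,b_g$, together with $b_0=0$ if $n=2g+1$.

This symmetric matrix has distinct eigenvalues, so it has an orthogonal basis of
eigenvectors. None of them is isotropic, as the standard form is nondegenerate,
so we may take the basis to be orthonormal. Let $\xi_i$ be the coordinate
belonging to the eigenvalue $b_i$, and put $\xi_0=0$ if $n=2g$. With
$\ell=\sum_{i>g}w_ix_i$ we obtain
\[
\sum_{i>g}x_i^2=\sum_{i=0}^g\xi_i^2,\qquad
\sum_{i>g}b_ix_i^2-\ell^2=\sum_{i=1}^gb_i\xi_i^2.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Section~6]{ES25}}]\label{existence}
For both values of $n$ there is an Ulrich bundle of rank $2^{g-1}$ on $X$.
\end{theorem}

\begin{proof}
By (ii) there are pairwise anticommuting matrices
$\gamma_1,\dots,\gamma_{2g}\in M_{2^g}(k)$ with square $1$. Their product
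anticommutes with each of them; scale it to a matrix $\gamma_0$ with square $1$.
Put
\[
\alpha=\xi_0\gamma_0+\sum_{i=1}^g(x_i\gamma_i+\xi_i\gamma_{g+i}),\qquad
\beta=\sum_{i=1}^g\sqrt{b_i}\,(\xi_i\gamma_i-x_i\gamma_{g+i}).
\]
The two coefficient vectors are orthogonal, so $\alpha\beta=-\beta\alpha$. Hence
the matrices
\[
A=\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad
B=\begin{pmatrix}\ell&\beta\\\beta&-\ell\end{pmatrix}
\]
commute. Their squares are the scalars $\alpha^2$ and $\ell^2+\beta^2$, which are
the right hand sides of \eqref{eq:normal}. Letting $z_1$ and $z_2$ act by $A$ and
$B$ therefore makes $M=k[x_1,\dots,x_n]^{2^{g+1}}$ a graded $P_X$-module.

The commuting operators $z_1-A$ and $z_2-B$ on $M[z_1,z_2]=P^{2^{g+1}}$ are monic
in separate variables, so they form a regular sequence with quotient $M$. Their
Koszul complex is a resolution of the form \eqref{eq:resolution} with
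$n_0=2^{g+1}$. Thus $M$ is Ulrich, and its rank is $2^{g-1}$ by \eqref{eq:rank}.
\end{proof}

\begin{thebibliography}{BEH87}

\bibitem[Add11]{Add11}
N.~Addington, \emph{Spinor sheaves on singular quadrics}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 3867--3879.

\bibitem[Bas68]{Bas68}
H.~Bass, \emph{Algebraic $K$-theory}, W.~A.~Benjamin, New York, 1968.

\bibitem[BEH87]{BEH87}
R.-O.~Buchweitz, D.~Eisenbud, and J.~Herzog, \emph{Cohen--Macaulay modules on
quadrics}, Lecture Notes in Math., vol.~1273, Springer, Berlin, 1987, pp.~58--116.

\bibitem[BW15]{BW15}
J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher codimension},
Trans. Amer. Math. Soc. \textbf{367} (2015), 3323--3370.

\bibitem[Che54]{Che54}
C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press,
New York, 1954.

\bibitem[CKL21]{CKL21}
Y.~Cho, Y.~Kim, and K.-S.~Lee, \emph{Ulrich bundles on intersections of two
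4-dimensional quadrics}, Int. Math. Res. Not. (2021), no.~22, 17277--17303.

\bibitem[Don80]{Don80}
R.~Donagi, \emph{Group law on the intersection of two quadrics}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (4) \textbf{7} (1980), 217--239.

\bibitem[Eis80]{Eis80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
(1980), 35--64.

\bibitem[ES03]{ES03}
D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior
syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003),
537--579.

\bibitem[ES25]{ES25}
D.~Eisenbud and F.-O.~Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on
the complete intersection of two quadrics}, \'Epijournal G\'eom. Alg\'ebrique,
special volume in honour of C.~Voisin (2025), Article No.~21; arXiv:2212.07227.

\bibitem[Gol73]{Gol73}
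G.~H.~Golub, \emph{Some modified matrix eigenvalue problems}, SIAM Rev.
\textbf{15} (1973), 318--334.

\bibitem[JLM26]{JLM26}
J.~Jung, K.-S.~Lee, and H.-B.~Moon, \emph{Ulrich bundles on intersections of two
quadrics}, preprint, 2026, arXiv:2609.09596.

\bibitem[Kap89]{Kap89}
M.~M.~Kapranov, \emph{On the derived category and K-functor of coherent sheaves on
intersections of quadrics}, Math. USSR Izv. \textbf{32} (1989), 191--204.

\bibitem[Knu91]{Knu91}
M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Grundlehren Math.
Wiss., vol.~294, Springer, Berlin, 1991.

\bibitem[Kuz08]{Kuz08}
A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of
quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[Kuz12]{Kuz12}
A.~Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math.
\textbf{10} (2012), 1198--1231.

\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc.
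Math. France \textbf{110} (1982), 103--125.

\bibitem[Rei72]{Rei72}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Thesis,
University of Cambridge, 1972.

\bibitem[Sha69]{Sha69}
J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12}
(1969), 453--470.

\bibitem[Tat57]{Tat57}
J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math.
\textbf{1} (1957), 14--27.

\end{thebibliography}
\end{document}
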